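# Nonlocal conservation laws with supremum norm, the limit $p\to\infty$ and phantom jams in traffic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider traffic models whose velocity depends on a weighted $L^p$-norm of the downstream density, and address the question of Chiarello, Keimer and Pflug about the limit $p\to\infty$. Formally, drivers then react to the weighted supremum of the density ahead. Whether this is correct depends on the kernel. For the exponential kernel and a class of velocities that includes the linear one, we identify an admissibility condition for the supremum model. We prove existence, uniqueness and strong convergence of the $p$-norm solutions for all bounded nonnegative data, with arbitrary vacuum and no bound on the variation. The singular limit then holds uniformly in $p$. For Lipschitz semiconvex kernels and positive one-sided Lipschitz data, subsequences converge to solutions of the supremum model, whose singular limit we also study. For the constant kernel the formal limit is false. Behind the edge of a jam, infinitely many spikes of vanishing width form and force the whole road to move at the speed of the jam. The supremum model itself has no solution obeying the maximum principle in that case.

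*Keywords:* nonlocal conservation laws, supremum norm, Oleĭnik estimate, vacuum, singular limit, phantom jams

*2020 MSC:* 35L65, 35B25, 76A30

## 1. Introduction

Conservation laws whose velocity depends on a spatial average of the solution describe sedimentation [3], pedestrian crowds [14] and road traffic [4]. In traffic models, a driver chooses the speed $V(W)$, where $W$ is a weighted mean of the density $q$ over a distance of order $\eta$ ahead. This mean is Lipschitz in space. Weak solutions can therefore be built along characteristics, and they are unique without an entropy condition [15, 16].

Much work has gone into the singular limit $\eta\to0$, raised in [1], in which one expects the entropy solution of
$$\partial_tq+\partial_x\big(qV(q)\big)=0.\tag{1.1}$$
Convergence was proved for one-sided Lipschitz data in [12], for the exponential kernel in [6, 9] and for convex kernels in [13]. Merely bounded data were reached through Oleĭnik estimates [8] and compensated compactness [10]. A Hamilton–Jacobi argument gives weak-star convergence for all monotone kernels [17]. Nonlinear means are considered in [2, 15].

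Chiarello, Keimer and Pflug [7] replaced the mean by a weighted $L^p$-norm. For fixed finite $p$, they proved well-posedness for data of bounded variation that stay away from zero, and they studied the singular limit for the exponential kernel. Their first two open problems ask whether arbitrary vacuum can be allowed, and whether the solutions converge as $p\to\infty$. The formal limit is
$$\partial_tq+\partial_x\Big(q\,V\big(\operatorname*{ess\,sup}_{\xi>0}\gamma(\xi)q(t,x+\eta\xi)\big)\Big)=0.\tag{1.2}$$
This equation lies outside the theory above. The supremum does not regularize, and it is not continuous in $L^1$, since an arbitrarily thin spike can change it by an amount of order one. As pointed out in [7, Section 6], even a uniform variation bound would not identify the limit. To our knowledge no existence theory for (1.2) was available. The simulations in [7, Section 7] also show "phantom shocks" for large $p$ and the constant kernel.

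Our aim is to decide when (1.2) is the true limit. We obtain three answers.

1. **Exponential kernel.** Equation (1.2) has a unique admissible solution for every bounded nonnegative datum, and this solution is the strong limit of the $p$-norm solutions (Theorem 3.9). The theorem also settles the vacuum problem for this kernel when $p$ is above a threshold depending only on $V$. The threshold is $1$ for linear $V$. The limits $p\to\infty$ and $\eta\to0$ commute (Theorem 3.10).
2. **Lipschitz semiconvex kernels.** For positive one-sided Lipschitz data, subsequences converge to solutions of (1.2) (Theorem 4.3). If $\gamma'\le-a\gamma$ with $a>0$, these approach the entropy solution of (1.1) at the rate $\sqrt\eta$ (Theorem 4.4). We do not prove uniqueness for these kernels.
3. **Constant kernel.** For an increasing Riemann datum the solutions converge strongly, but the limit does not solve (1.2) (Theorem 5.3). Indeed, (1.2) has no solution obeying the maximum principle (Theorem 5.4). The phantom shocks survive as spikes of zero width.

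The treatment of the exponential kernel resembles the Hele-Shaw limit of the porous medium equation, where a one-sided estimate leads to a complementarity relation [20]. Our one-sided estimate reduces to one in [8] when $p=1$ and $V$ is linear. Uniqueness adapts the $L^1$-contraction argument for quasimonotone relaxation systems [18] to coordinates moving with the vehicles. The relaxation structure for $p=1$ was found in [6], and a different Lagrangian nonlocal model appears in [11]. For $p=1$, propagation of one-sided Lipschitz bounds goes back to [12].

Section 2 introduces the models. Sections 3, 4 and 5 treat the three kernel classes in the order above, and Section 6 lists open problems.

## 2. Model class and solutions for finite $p$

We fix $T>0$ and an upper bound $\bar q>0$ for the density.

**Definition 2.1 (The model class).** For $p\in[1,\infty]$ and $\eta>0$ we consider
$$\partial_tq+\partial_x\big(qV(W_{p,\eta}[q])\big)=0\ \text{ on }(0,T)\times\mathbb R,\qquad q(0,\cdot)=q_0,\tag{2.1}$$
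with the nonlocal term
$$W_{p,\eta}[q](t,x)=\frac{\|\gamma(\cdot)\,q(t,x+\eta\,\cdot)\|_{L^p(0,\infty)}}{\|\gamma\|_{L^p(0,\infty)}}.$$

**Assumption 2.2 (Standing assumptions).**

- *Initial datum:* $q_0\in L^\infty(\mathbb R;[0,\bar q])$.
- *Velocity:* $V\in C^2([0,\bar q])$ and $V'\le0$.
- *Kernel:* $\gamma:[0,\infty)\to[0,1]$ is nonincreasing and integrable, with $\gamma(0+)=1$.

For finite $p$ this is the model of [7], and for $p=\infty$ it is (1.2). For a fixed density, $W_{p,\eta}[q]\to W_{\infty,\eta}[q]$ pointwise. We write
$$W=W_{p,\eta}[q],\quad v=V(W),\quad f(s)=sV(s),\quad g(s)=-sV'(s),\quad\bar g=\max g.$$
A dot denotes the derivative along characteristics, so that $\dot q=-q\,\partial_xv$. Rescaling $t$ and $x$ reduces any fixed $\eta$ to $1$.

**Definition 2.3 (Weak solution).** A weak solution is a function $q\in C([0,T];L^1_{\rm loc}(\mathbb R))$ with $0\le q\le\bar q$ and $q(0)=q_0$ that satisfies (2.1) in distributions.

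We will use the following comparison argument several times.

**(G)** *Let $v$ be bounded and uniformly Lipschitz in $x$. Let $\varphi$ be bounded, and Lipschitz along almost every characteristic, with $\varphi(0,\cdot)\le0$. If $\dot\varphi\le C\|\varphi^+(t)\|_\infty$ a.e. on $\{\varphi>0\}$, then $\varphi\le0$.*

Indeed, $\|\varphi^+(t)\|_\infty\le C\int_0^t\|\varphi^+(s)\|_\infty\,ds$, and Gronwall's lemma applies.

We call $q_0$ *regular* if $|q_0|_{TV}<\infty$ and $q_{\min}:=\operatorname{ess\,inf}q_0>0$. The next result is essentially contained in [7, 15]. We include the argument because our hypotheses differ slightly.

**Theorem 2.4 (Regular solutions).** *Let $p<\infty$ and let $q_0$ be regular. There is exactly one weak solution with $\sup_t|q(t)|_{TV}<\infty$ and $q_{\min}\le q\le\|q_0\|_\infty$, which we call the regular solution. Its velocity is uniformly Lipschitz in $x$. The solution is Lipschitz if $q_0$ is, and it is the $L^1$-limit of the solutions with mollified data.*

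*Proof.* Let $\eta=1$ and $K=\gamma^p/\|\gamma\|_p^p$. Then $\nu=-K'$ is a finite nonnegative measure on $(0,\infty)$. Choose monotone $V_1,V_2\in W^{2,\infty}(\mathbb R)$ with $V_2(s)=s^p$ and $V_1(s^p)=V(s)$ for $s\in[q_{\min},\bar q]$. Given a density $\rho$, put $w=\int_0^\infty K(\xi)V_2(\rho(x+\xi))\,d\xi$ and $v=V_1(w)$. Then
$$\partial_xv=V_1'(w)\int\big[V_2(\rho(x+\xi))-V_2(\rho(x))\big]\,d\nu(\xi).\tag{2.2}$$
Hence
$$\|v\|_{W^{1,\infty}}\le C,\qquad|\partial_xv|_{TV}\le C|\rho|_{TV},\qquad\|v-\tilde v\|_{W^{1,1}}\le C\|\rho-\tilde\rho\|_1.$$
The solutions $q,\tilde q$ of the linear continuity equations with velocities $v,\tilde v$ are bounded by $\bar qe^{Ct}$ and satisfy
$$\tfrac{d}{dt}|q|_{TV}\le\|\partial_xv\|_\infty|q|_{TV}+\|q\|_\infty|\partial_xv|_{TV},$$
$$\tfrac d{dt}\|q-\tilde q\|_1\le\|v-\tilde v\|_\infty|q|_{TV}+\|q\|_\infty\|\partial_x(v-\tilde v)\|_1.$$
So, for short times, $\rho\mapsto q$ is a contraction on a $TV$-bounded subset of $q_0+C_tL^1_x$. The variation bound is linear, so the fixed point extends to $[0,T]$. The second estimate gives uniqueness and stability. The analogue of the first for Lipschitz seminorms gives the regularity claim.

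Finally, by (2.2), we may apply (G) to $q-\|q_0\|_\infty$ and to $q_{\min}-q$. This proves the bounds, so $q$ solves the unmodified equation. ∎

## 3. The exponential kernel: well-posedness up to $p=\infty$

**Assumption 3.1 (Exponential kernel).** We assume $\gamma(\xi)=e^{-\xi}$, and that $V'<0$ and $(sV'(s))'<0$ on $[0,\bar q]$.

This covers every concave $V$ with $V'(0)<0$. Put
$$\kappa(s)=1+\frac{sV''(s)}{V'(s)},\qquad\kappa_0=\min\kappa>0,\qquad\kappa_1=\max\kappa\ge1.$$
Then $sg'=\kappa g$. Thus $g$ is increasing, and $s^{-p}g(s)$ is nonincreasing for $p\ge\kappa_1$. For linear $V$ we have $\kappa\equiv1$.

For every $p$, the function $e^{-x/\eta}W$ is nonincreasing in $x$. For finite $p$, $W$ is locally absolutely continuous in $x$, and on $\{W>0\}$ we have, as in [7],
$$\eta\,\partial_xW=W(1-E),\qquad E=(q/W)^p.\tag{3.1}$$
Our admissibility condition contains the limit of this identity.

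**Definition 3.2 (Admissible solution).** For $p<\infty$, every weak solution is called admissible. For $p=\infty$, a weak solution is admissible if:

- **(A1)** for every $t_0>0$, $W(t,\cdot)$ is Lipschitz, uniformly in $t\in[t_0,T]$;
- **(A2)** for every $t>0$, $\ \min\{W-q,\ W-\eta\,\partial_xW\}=0$ a.e. in $\mathbb R$.

**Remark 3.3 (Meaning of the conditions).** Condition (A1) excludes the non-entropic decreasing shocks of (1.1), which also solve (1.2). If $q(t,\cdot)$ has locally bounded variation, (A2) follows from (A1). Indeed, $e^{-x/\eta}W$ is then constant near every continuity point of $q$ at which $q<W$.

For rough densities (A2) is an additional condition. If a set $S$ and its complement meet every interval in positive measure, then $\bar q\,\mathbf 1_S(x-V(\bar q)t)$ solves (1.2) with $W\equiv\bar q$ and violates (A2).

For $p=\infty$ we define $E=1-\eta\,\partial_xW/W$ on $\{W>0\}$. Then $E\ge0$, and $E=0$ where $q<W$. For all $p$, admissible solutions therefore satisfy
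$$\eta\,\partial_xv=g(W)(E-1)\ \text{ on }\{W>0\},\qquad\partial_xv\ge-\frac{\bar g}\eta,\qquad\partial_xv\le0\ \text{ on }\{q<W\}.\tag{3.2}$$
Since $v$ is bounded, $\partial_xv(t,\cdot)$ is bounded in $L^1_{\rm loc}$, uniformly in $t>0$ and in $p$.

**Lemma 3.4 (The supremum as the solution of an obstacle problem).** *Let $0\le\rho\le\bar q$, and let $W$ be bounded and Lipschitz with $\min\{W-\rho,W-\eta W'\}=0$ a.e. Then $W_{r,\eta}[\rho]\to W$ uniformly on $\mathbb R$ as $r\to\infty$. In particular, $W=W_{\infty,\eta}[\rho]$.*

*Proof.* Fix $x$, and put $N(\xi)=e^{-\xi}W(x+\eta\xi)$ and $n(\xi)=e^{-\xi}\rho(x+\eta\xi)$. With $L=\|W\|_\infty+\eta\|W'\|_\infty+1$, we have $n\le N$, $-L\le N'\le0$ and $N(\infty)=0$. Moreover, $N'=0$ a.e. on $\{n<N\}$.

Let $0<\varepsilon<W(x)$. The interval on which $N$ falls from $W(x)$ to $W(x)-\varepsilon$ must contain a subset of $\{n=N\}$ of measure at least $\varepsilon/L$. Since $W_{r,\eta}[\rho](x)^r=r\int_0^\infty n^r\,d\xi$, we get
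$$(W(x)-\varepsilon)\,(r\varepsilon/L)^{1/r}\le W_{r,\eta}[\rho](x)\le W(x)^{1-1/r}(r\bar q)^{1/r}.$$
This also holds for $\varepsilon\ge W(x)$. Let $r\to\infty$ and then $\varepsilon\to0$. ∎

### 3.1. An Oleĭnik estimate independent of $p$, $\eta$ and the datum

The Oleĭnik estimates in [7] concern $W^p$, and their hypotheses degenerate as $p\to\infty$. We estimate the velocity instead.

**Lemma 3.5 (Oleĭnik estimate for the velocity).** *For $\kappa_1\le p<\infty$, every regular solution satisfies*
$$\partial_xv\le\frac1{\kappa_0t},\qquad|\dot W|\le\bar q\Big(\frac{V(0)-V(\bar q)}\eta+\|\partial_xv(t)\|_\infty\Big).$$

*Proof.* Let $z=\partial_xv$, $Z(t)=\operatorname{ess\,sup}z(t,\cdot)$ and $\zeta=-\dot W/W$. Let $X(t,y)$ be the flow of $v$ and $J=\partial_yX$. Then $q(t,X)J=q_0$ and $\partial_tJ=zJ$, and
$$W(t,X(t,y))^p=\frac p\eta\int_y^\infty e^{-p(X(t,y')-X(t,y))/\eta}\,q_0(y')^pJ(t,y')^{1-p}\,dy'.\tag{3.3}$$
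In particular, $W$, $E$ and $z$ are Lipschitz along almost every characteristic.

For fixed $(t,x)$, consider the probability measure on $(x,\infty)$ given by
$$d\mu(x')=\frac p\eta\,e^{-p(x'-x)/\eta}\,\frac{q(x')^p}{W(x)^p}\,dx'.$$
Differentiating (3.3) in time gives
$$\zeta(x)=\int\Big[\frac{v(x')-v(x)}\eta+\Big(1-\frac1p\Big)z(x')\Big]d\mu(x').$$
This proves the bound on $\dot W$.

The tail of $\mu$ is $P(x')=e^{-p(x'-x)/\eta}W(x')^p/W(x)^p$, so $d\mu=\frac p\eta EP\,dx'$. By Fubini's theorem,
$$\int\big(v(x')-v(x)\big)\,d\mu=\int_x^\infty zP\,dx'=\frac\eta p\int\frac zE\,d\mu.$$
By (3.2), $z$ has the sign of $E-1$, so $z/E\le z$. Therefore
$$\zeta=\int\Big[\Big(1-\frac1p\Big)z+\frac z{pE}\Big]d\mu\le Z.\tag{3.4}$$

Write $g=g(W)$ and $\kappa=\kappa(W)$. We have $\dot g=-\kappa g\zeta$ and $\dot E=pE(\zeta-z)$. Differentiating $\eta z=g(E-1)$ yields
$$\dot z=-\kappa z^2+\beta\,(\zeta-z),\qquad\beta=\frac g\eta\big((p-\kappa)E+\kappa\big)=(p-\kappa)z+\frac{pg}\eta.\tag{3.5}$$
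The coefficient $\beta$ is nonnegative, and it is bounded for the given solution. So $\dot z\le-\kappa_0z^2+\beta(Z-z)$.

Let $h(t)=1/(\kappa_0(t+t_1))$, with $t_1>0$ so small that $h(0)\ge Z(0)$. Since $h'=-\kappa_0h^2$, (G) applies to $z-h$. ∎

### 3.2. Characteristics and uniqueness

The velocity need not be Lipschitz near vacuum or, for $p=\infty$, near $t=0$. Nevertheless, the vehicles have well-defined trajectories. Let $b=\sup\operatorname{supp}q_0$.

**Lemma 3.6 (Characteristics).** *Let $q$ be admissible and $p\in[1,\infty]$. If $q_0=0$, then $q=0$. Otherwise, for each $y<b$ the problem $\partial_tX=v(t,X)$, $X(0,y)=y$ has exactly one solution.*

*For every compact interval $\mathcal K\subset(-\infty,b)$, the map $X$ is Lipschitz on $[0,T]\times\mathcal K$. There, with $J=\partial_yX$ and some $c,C>0$,*
$$W(t,X)\ge c,\qquad e^{-\bar gT/\eta}\le J\le\bar q/c,\qquad q(t,X)J=q_0,$$
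$$\partial_tJ=\partial_y[v(t,X)],\qquad\|\partial_tJ(t)\|_{L^1(\mathcal K)}\le C.$$
*The constants are independent of $p$, and locally uniform in $\eta>0$ and in $q_0\in L^1_{\rm loc}$. If $b<\infty$, then $q(t,\cdot)=0$ to the right of $X(t,b-)$.*

*Proof.* The field $v$ is bounded, and continuous in $x$ for $t>0$. So forward and backward trajectories exist through every point.

Let $Q$ be a Lipschitz function with $\partial_xQ=q$ and $\partial_tQ=-qv$, and let $\varrho_\varepsilon$ be a mollifier in $x$. Along any trajectory $x(t)$,
$$\tfrac d{dt}(Q*\varrho_\varepsilon)(t,x(t))=\int\big(v(t,x(t))-v(t,x')\big)\,q(t,x')\,\varrho_\varepsilon(x(t)-x')\,dx'.$$
The right side tends to zero boundedly. Thus $Q$ is constant along every trajectory. In particular, $q=0$ if $q_0=0$.

Let $y_0=\max\mathcal K$ and choose $y_1>y_0$ with $m=\int_{y_0}^{y_1}q_0>0$. For large $R$, put
$$\mathcal O=\{(t,x):\ |x|\le R,\ Q(t,x)\le Q(0,y_0)\}.$$
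Its time slices are intervals, and it contains all trajectories starting in $\mathcal K$. Comparing with a trajectory from $y_1$, we find $D\ge\eta$ such that $\int_x^{x+D}q(t)\ge m$ on $\mathcal O$. Hölder's inequality gives $W\ge c:=e^{-D/\eta}m/D$ on $\mathcal O$.

Fix $t_0>0$. By (3.1) or (A1), $v$ is uniformly Lipschitz in $x$ on $\mathcal O\cap\{t\ge t_0\}$. Take two trajectories $x_1,x_2$ starting in $\mathcal K$. The flow from time $t_0$ of the interval between them is classical, and its Jacobian $j$ satisfies $\dot j=j\,\partial_xv$ and $qj\le\bar q$. Where $j>\bar q/c$ we have $q<c\le W$, so $\dot j\le0$ by (3.2). Hence $j\le\bar q/c$, and
$$|x_1(t)-x_2(t)|\le(\bar q/c)\,|x_1(t_0)-x_2(t_0)|\qquad(t\ge t_0).$$
Letting $t_0\to0$ proves uniqueness of trajectories and the upper bound on $J$.

The lower bound on $J$ follows from (3.2). Differentiating $Q(t,X)=Q(0,y)$ and $\partial_tX=v(t,X)$ in $y$ gives the two identities. The bound on $\partial_tJ$ is the $L^1_{\rm loc}$ bound on $\partial_xv$.

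Finally, if $b<\infty$, then $Q(t,X(t,b-))=\sup Q(0,\cdot)\ge\sup Q(t,\cdot)$. So there is no mass to the right of $X(t,b-)$. ∎

**Theorem 3.7 (Uniqueness).** *For $p\in[\kappa_1,\infty]$ and any $q_0$, there is at most one admissible solution.*

*Proof.* Let $q,\tilde q$ be admissible, with $q_0\ne0$. Compose each with its own flow, and regard all quantities as functions of $(t,y)\in[0,T]\times(-\infty,b)$. Then
$$\eta\,\partial_tJ=\eta\,\partial_yv=gJE-gJ,\qquad J(0,\cdot)=1,\tag{3.6}$$
and likewise for $\tilde q$.

*Step 1: a contraction inequality.* By the chain rule,
$$\partial_t|J-\tilde J|-\partial_y|v-\tilde v|=\big(\operatorname{sgn}(J-\tilde J)-\operatorname{sgn}(v-\tilde v)\big)\,\partial_y(v-\tilde v).\tag{3.7}$$
We claim that the right side is nonpositive. Its last factor equals $\partial_t(J-\tilde J)$, so it vanishes a.e. where $J=\tilde J$ or $v=\tilde v$. By symmetry, it remains to consider the case $J>\tilde J$ and $v<\tilde v$, in which $W>\tilde W$.

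If $p<\infty$, then
$$gJE=q_0^p\,J^{1-p}\,g(W)W^{-p}\le\tilde g\tilde J\tilde E.$$
If $p=\infty$, then $q\le\tilde q\le\tilde W<W$. So $E=0$, and the same inequality holds. In both cases
$$\eta\,\partial_y(v-\tilde v)\le\tilde g\tilde J-gJ\le(\tilde g-g)\tilde J.\tag{3.8}$$
This is nonpositive because $g$ is increasing, which proves the claim.

Integrating (3.7) and dropping the left boundary term, we obtain
$$\int_{-\infty}^R|J-\tilde J|(t,y)\,dy\le\int_0^t|v-\tilde v|(s,R)\,ds\qquad(R<b).\tag{3.9}$$

*Step 2: the boundary term.* We show that $(W-\tilde W)(s,R)\to0$ as $R\uparrow b$, for every $s>0$. If $b<\infty$, both terms tend to $0$, by Lemma 3.6 and the continuity of the nonlocal terms in $x$.

Let $b=\infty$. The right side of (3.9) is bounded independently of $R$. Hence
$$\delta(R):=\int_R^\infty|J-\tilde J|(s,y)\,dy\to0.$$
For a finite $r\ge1$, use (3.3) with $r$ in place of $p$. The exponential factors of the two solutions differ by a factor of at most $e^{r\delta(R)/\eta}$. Since $q_0/J$ and $q_0/\tilde J$ are at most $\bar q$,
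$$q_0^r\,|J^{1-r}-\tilde J^{1-r}|\le(r-1)\,\bar q^{\,r}\,|J-\tilde J|.$$
Therefore
$$W_{r,\eta}[q](s,X(s,R))-W_{r,\eta}[\tilde q](s,\tilde X(s,R))\to0.$$
If $p<\infty$, take $r=p$. If $p=\infty$, let $r\to\infty$ and use the uniform convergence in Lemma 3.4.

*Step 3: conclusion.* Dominated convergence in (3.9) gives $J=\tilde J$. Then $X-\tilde X=\int_0^t(v-\tilde v)\,ds$ is independent of $y$ and tends to $0$ as $y\uparrow b$. So $X=\tilde X$ and $q=\tilde q$. ∎

### 3.3. Compactness and the limit $p\to\infty$

We have no variation bound on the density. Strong compactness comes instead from solving (3.6) explicitly.

**Lemma 3.8 (Compactness and identification of the limit).** *Let $q^n$ be regular solutions with finite $p_n\ge\kappa_1$. Suppose $p_n\to p\le\infty$, $\eta_n\to\eta>0$ and $q^n_0\to q_0$ in $L^1_{\rm loc}$. Then a subsequence converges in $C([0,T];L^1_{\rm loc})$ to an admissible solution for $(q_0,p,\eta)$. Its nonlocal terms converge locally uniformly on $(0,T]\times\mathbb R$ to $W_{p,\eta}[q]$.*

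*Proof.* *Step 1: nonlocal terms and flows.* By (3.2), Lemma 3.5 and $V'<0$, the functions $W^n$ are uniformly Lipschitz on $[t_0,T]\times\mathbb R$ for each $t_0>0$. Along a subsequence, $W^n\to W$ locally uniformly on $(0,T]\times\mathbb R$. By Lemma 3.6, we may also assume that $X^n\to X$ locally uniformly on $[0,T]\times(-\infty,b)$. This set is empty if $q_0=0$.

*Step 2: Jacobians.* Fix a compact interval $\mathcal K\subset(-\infty,b)$ and work in the variables $(t,y)$. Dropping the index $n$, (3.6) is linear in $J^p$:
$$\partial_tJ^p=\frac{pg}\eta\big(q_0^pW^{-p}-J^p\big).$$
Put $I=\eta^{-1}\int_0^tg\,ds$. For $0<t_0<t$ we get
$$(Je^I)(t)=\Big[(Je^I)(t_0)^p+(q_0\Theta)^p\Big]^{1/p},\qquad\Theta=\Big(\frac p\eta\int_{t_0}^tg\,\Big(\frac{e^I}W\Big)^pds\Big)^{1/p}.\tag{3.10}$$
On $[t_0,T]\times\mathcal K$, the functions $I^n$ and $W^n$ converge uniformly, and $W^n$ and $g(W^n)$ stay away from zero. So $\Theta^n$ converges boundedly and pointwise. If $p=\infty$, its limit is $\max_{[t_0,t]}e^I/W$.

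Consequently, the right side of (3.10) converges in $L^1(\mathcal K)$ once $J^n(t_0)$ is replaced by $1$. This replacement costs at most $Ct_0$ in $L^1(\mathcal K)$. Indeed, $\|J^n(t_0)-1\|_{L^1(\mathcal K)}\le Ct_0$, and an $\ell^p$-norm is $1$-Lipschitz in each entry.

Since $t_0$ is arbitrary, $J^n(t)$ is a Cauchy sequence in $L^1(\mathcal K)$. With the bound on $\partial_tJ^n$, we obtain $J^n\to J=\partial_yX$ in $C([0,T];L^1(\mathcal K))$.

*Step 3: densities.* Define $q(t,X(t,y))=q_0(y)/J(t,y)$ for $y<b$, and $q=0$ elsewhere. For $t_n\to t$, $\varphi\in C_c(\mathbb R)$ and $k=1,2$,
$$\int q^n(t_n)^k\varphi\,dx=\int(q_0^n)^kJ^n(t_n)^{1-k}\varphi(X^n(t_n))\,dy\longrightarrow\int q(t)^k\varphi\,dx.$$
Here we used that the middle integrands are bounded by $Cq_0^n$ and have uniformly bounded support. Thus $q^n(t_n)\to q(t)$ in $L^2_{\rm loc}$. This gives convergence in $C([0,T];L^1_{\rm loc})$, and $\partial_tq+\partial_x(qV(W))=0$.

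*Step 4: identification of $W$.* If $p<\infty$, dominated convergence gives $W=W_{p,\eta}[q]$.

Let $p=\infty$ and fix $t>0$. Then $0\le W^nE^n=W^n-\eta_n\partial_xW^n\le C_t$. Hence $W-\eta\,\partial_xW\ge0$. Also
$$q^n\le(W^n)^{1-1/p_n}\,C_t^{1/p_n},$$
so $q\le W$.

On $\{q<W\}$, the strong convergence of $q^n(t)$ shows that $E^n=(q^n/W^n)^{p_n}\to0$ locally in measure. The weak-star limit $W-\eta\,\partial_xW$ of the bounded sequence $W^nE^n$ therefore vanishes there. This is (A2), and Lemma 3.4 gives $W=W_{\infty,\eta}[q]$. Condition (A1) follows from Step 1. ∎

We can now collect these results.

**Theorem 3.9 (Well-posedness with vacuum and convergence for $p\to\infty$).** *Let Assumption 3.1 hold. For every $q_0\in L^\infty(\mathbb R;[0,\bar q])$, $p\in[\kappa_1,\infty]$ and $\eta>0$, problem (2.1) has exactly one admissible solution $q_{p,\eta}$. It satisfies*
$$\operatorname{ess\,inf}q_0\le q_{p,\eta}\le\operatorname{ess\,sup}q_0,\qquad-\frac{\bar g}\eta\le\partial_xV(W)\le\frac1{\kappa_0t}.\tag{3.11}$$
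*The map $(q_0,p,\eta)\mapsto q_{p,\eta}$ is continuous from $L^1_{\rm loc}\times[\kappa_1,\infty]\times(0,\infty)$ to $C([0,T];L^1_{\rm loc})$. In particular,*
$$q_{p,\eta}\to q_{\infty,\eta}\quad\text{in }C([0,T];L^1_{\rm loc}(\mathbb R))\quad\text{as }p\to\infty,$$
*and the nonlocal terms converge locally uniformly for $t>0$.*

*Proof.* Approximate $q_0$ by regular data and $p$ by finite exponents. If $q_0\neq0$, the data can be chosen with values between the essential bounds of $q_0$. Lemma 3.8 gives an admissible solution, and the bounds (3.11) pass to the limit. By Theorem 3.7 the solution is unique, so every approximating sequence of regular solutions converges to it.

Now take any convergent sequence of triples $(q_0^n,p_n,\eta_n)$. All topologies involved are metrizable. We can therefore replace the $n$-th solution by a regular one whose datum, parameters, density and nonlocal term are within $1/n$ of the original ones. The previous paragraph then gives continuity. ∎

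**Theorem 3.10 (The singular limit, uniformly in $p$).** *Let Assumption 3.1 hold, and let $q_*$ be the entropy solution of (1.1) with datum $q_0$. For all $t\in(0,T]$ and $R>0$,*
$$\lim_{\eta\to0}\ \sup_{p\in[\kappa_1,\infty]}\|q_{p,\eta}(t)-q_*(t)\|_{L^1(-R,R)}=0.$$

*Proof.* By (3.11), $\partial_xW\ge-C/t$. Both (3.1) and (A2) imply $|q-W|\le\eta|\partial_xW|$. Hence
$$\eta^{-1}\|q(t)-W(t)\|_{L^1(-R,R)}\le|W(t)|_{TV(-R,R)}\le\bar q+4RC/t.$$

Take $\eta_n\to0$ and arbitrary $p_n\in[\kappa_1,\infty]$. The equation makes $q^n$ weakly-star equicontinuous in time, so a subsequence converges weakly-star for every $t$. By the last estimate and Helly's theorem, $q^n(t)$ and $W^n(t)$ converge in $L^1_{\rm loc}$ to the same limit for every $t>0$.

This limit is a weak solution of (1.1) with datum $q_0$, and it satisfies $\partial_xq\ge-C/t$. Since $f''<0$, Oleĭnik's theorem [19] says that the entropy solution is the only bounded weak solution with such a bound. ∎

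Uniform concavity of the flux alone still gives existence, and it gives uniqueness if there is a leading vehicle.

**Theorem 3.11 (Uniformly concave fluxes).** *Let $\gamma(\xi)=e^{-\xi}$, and assume only $V'<0$ and $f''<0$ on $[0,\bar q]$, so that $\kappa_0>-1$. Let $2\kappa_1/(1+\kappa_0)\le p\le\infty$. Then an admissible solution exists for every $q_0$. If $\operatorname{supp}q_0$ is bounded above, it is unique, and $q_{p,\eta}\to q_{\infty,\eta}$ in $C([0,T];L^1_{\rm loc})$.*

*Proof.* The sign of $\kappa_0$ was used only in the Oleĭnik estimate and in (3.8). Note that $p\ge\kappa_1$ still holds, because $\kappa_0\le\kappa(0)=1$.

For the Oleĭnik estimate, put $\sigma=(1+\kappa_0)/4$. Since $z/E\le\bar g/\eta$, (3.4) gives
$$\zeta-z\le(Z-z)-\tfrac1p\big(z-\bar g/\eta\big).$$
Where $z\ge\bar g/(\sigma\eta)$ we have $\beta\ge(p-\kappa_1)z\ge0$, and (3.5) yields
$$\dot z\le-\Big(1+\kappa_0-\frac{\kappa_1}p\Big)z^2+\frac{\bar g}\eta z+\beta(Z-z)\le-\sigma z^2+\beta(Z-z).$$
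As before, (G) gives $z\le\sigma^{-1}(1/t+\bar g/\eta)$. This is enough for Lemma 3.8.

For uniqueness, note that $g-V=-f'$ is increasing. So the right side of (3.8) is at most $|v-\tilde v|\min\{J,\tilde J\}$, and the right side of (3.7) is at most $\frac2\eta J|v-\tilde v|$. The weight $\chi=\exp\big(\frac2\eta(X-V(0)t)\big)$ satisfies $\partial_t\chi\le0$ and $\partial_y\chi=\frac2\eta J\chi$. Therefore
$$\partial_t\big(\chi|J-\tilde J|\big)\le\partial_y\big(\chi|v-\tilde v|\big).$$
If $b<\infty$, the weight is bounded. The proofs of Theorems 3.7 and 3.9 then conclude as before. ∎

## 4. General continuous kernels

For other kernels there is no identity like (3.1). We exclude thin spikes directly, by a one-sided bound on the density.

**Assumption 4.1 (Semiconvex kernel and one-sided Lipschitz datum).**

- *Kernel:* $\gamma$ is Lipschitz with constant $\Lambda$, and $\gamma''\ge-M$ in $\mathcal D'(0,\infty)$ for some $M\ge0$.
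- *Flux:* $f$ is concave.
- *Initial datum:* $q_0$ is regular, and $q_0'\ge-L$ in $\mathcal D'(\mathbb R)$ for some $L\ge0$.

This includes all convex Lipschitz kernels, such as $(1-\xi)_+$, as well as $(1-\xi^2)_+$ and the Gaussian. The datum may have upward jumps.

**Lemma 4.2 (One-sided Lipschitz bound, uniformly in $p$).** *Let Assumption 4.1 hold and fix $\eta$. There is a constant $L_T$, independent of $p\in[2,\infty)$, such that the regular solutions satisfy $\partial_xq\ge-L_T$ and $|\partial_xW|\le L_T$.*

*Proof.* Let $\eta=1$. By Theorem 2.4, we may assume that $q$ is Lipschitz. Put
$$c_p=\|\gamma\|_p^{-p},\quad K=c_p\gamma^p,\quad u=q^p,\quad w=W^p,\quad\omega=\log W,\quad r=\partial_x\log q,$$
and let $\ell(t)=\operatorname{ess\,inf}r(t,\cdot)$. Integrals are over $\xi>0$, and inside them $u$ and $r$ are evaluated at $x+\xi$.

*Step 1: the first derivative of $\omega$.* Since $\gamma\ge1-\Lambda\xi$, we have $c_p\le\Lambda(p+1)$. Splitting at the level $\gamma=\delta:=q_{\min}/(2\bar q)$ gives
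$$\frac{c_p}w\int\gamma^{p-1}u\le\delta^{-1}+c_p2^{-p}\delta^{-2}\|\gamma\|_1\le C_0,$$
with $C_0$ independent of $p$. Integration by parts in $\partial_xw=p\int Kur$ yields
$$\ell\le\partial_x\omega=\frac1w\int Kur=A-B,\tag{4.1}$$
where
$$A=\frac{c_p}w\int|\gamma'|\gamma^{p-1}u\le\Lambda C_0,\qquad B=\frac{c_pu(x)}{pw}\ge0.$$

*Step 2: two lower bounds for the second derivative.* Differentiating again,
$$\partial_x^2\omega=-pBr+\frac1w\int|K'|ur-p(\partial_x\omega)^2.$$
The middle term is at least $pA\ell$. Hence
$$\partial_x^2\omega\ge-pB(r-\ell)+p\,\partial_x\omega\,(\ell-\partial_x\omega).$$
By (4.1), this gives
$$\partial_x^2\omega\ge-pB(r-\ell)\qquad\text{where }\partial_x\omega\le0.\tag{4.2}$$

Alternatively, we can integrate the middle term by parts. The function $K'$ is bounded and satisfies
$$K''\ge pc_p\big((p-1)\gamma^{p-2}(\gamma')^2-M\gamma^{p-1}\big),$$
so it has bounded variation. By the Cauchy–Schwarz inequality,
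$$\frac1w\int|K'|ur=\frac1{pw}\Big(K'(0+)u(x)+\int u\,dK'\Big)\ge-p\Lambda B+(p-1)A^2-MC_0.$$
If $\partial_x\omega>0$, then $(\partial_x\omega)^2\le A^2$. So
$$\partial_x^2\omega\ge-(\Lambda C_0)^2-MC_0\qquad\text{where }\partial_x\omega>0\text{ and }r\le-\Lambda.\tag{4.3}$$

*Step 3: comparison.* We have $\dot q/q=g(W)\partial_x\omega$, which is Lipschitz in $x$. Along almost every characteristic, therefore,
$$\dot r=g\,r\,\partial_x\omega+g\,\partial_x^2\omega+Wg'(W)(\partial_x\omega)^2.$$

Where $\partial_x\omega\le0$, (4.1) gives $\ell\,\partial_x\omega\ge(\partial_x\omega)^2$. Using (4.2) and $g+Wg'=-Wf''\ge0$, we obtain
$$\dot r\ge-C_p(r-\ell),$$
with a constant $C_p$ that may depend on $p$.

Where $\partial_x\omega>0$ and $r\le-\Lambda$, (4.1) and (4.3) give
$$\dot r\ge-C_1(1+|r|),$$
with $C_1$ independent of $p$.

Let $h'=C_1(1+h)$ and $h(0)=\max\{\Lambda,L/q_{\min}\}$, and put $\varphi=-r-h$. On $\{\varphi>0\}$ we have $r-\ell\le\|\varphi^+\|_\infty$ and $|r|\le h+\|\varphi^+\|_\infty$. So (G) applies, and $r\ge-h$. Together with (4.1), this proves both bounds. ∎

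**Theorem 4.3 (Existence for the supremum model and convergence for $p\to\infty$).** *Let Assumption 4.1 hold and fix $\eta$. Every sequence $p\to\infty$ has a subsequence along which the regular solutions $q_p$ converge in $C([0,T];L^1_{\rm loc})$ to a weak solution $q$ of (1.2), with $W_{p,\eta}[q_p]\to W_{\infty,\eta}[q]$ pointwise. The limit satisfies $q_{\min}\le q\le\|q_0\|_\infty$ and the bounds of Lemma 4.2.*

*Proof.* Let $\eta=1$. By Lemma 4.2, $q_p(t)$ is bounded in $BV_{\rm loc}$. By the equation, $q_p$ is then uniformly Lipschitz in time with values in $L^1_{\rm loc}$. So a subsequence converges to some $q$. It remains to identify the limit of the nonlocal terms.

Fix $(t,x)$, and put $n_p=\gamma\,q_p(t,x+\cdot)$ and $n=\gamma\,q(t,x+\cdot)$. Then $n_p\to n$ in $L^1(0,\infty)$. For every set $S$ of finite positive measure, $\|n_p\|_p\ge|S|^{1/p-1}\int_Sn_p$. Hence $\liminf\|n_p\|_p\ge\|n\|_\infty$.

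Conversely, $n_p'\ge-C$ with $C=L_T+\Lambda\bar q$. For $\delta>0$ and a.e. $\xi$, it follows that
$$n_p(\xi)\le\frac1\delta\int_\xi^{\xi+\delta}n_p+C\delta\le\|n\|_\infty+\frac{\|n_p-n\|_1}\delta+C\delta.$$
So $\limsup\|n_p\|_\infty\le\|n\|_\infty$. Since $\|n_p\|_p\le\|n_p\|_\infty^{1-1/p}\|n_p\|_1^{1/p}$ and $\|\gamma\|_p\to1$, the nonlocal terms converge as claimed. We may thus pass to the limit in (2.1). ∎

In the supremum model, traffic expands only where $q=W$. This gives an inequality for every convex entropy.

**Theorem 4.4 (The singular limit of the supremum model).** *In addition to Assumption 4.1, let $V'<0$ and $\gamma'\le-a\gamma$ for some $a>0$. For $\eta\le1$, let $q_\eta$ be any solution given by Theorem 4.3, and let $q_*$ be the entropy solution of (1.1). Then*
$$\sup_{t\le T}\|q_\eta(t)-q_*(t)\|_{L^1(-R,R)}\le C_R\sqrt\eta.$$

*Proof.* Write $q=q_\eta$, and note that $q\le W$ a.e. Let $x$ be a continuity point of $q(t,\cdot)$ with $q<W$. Then points near $x$ do not contribute to the supremum $W(t,x)$. Since $e^{a\xi}\gamma(\xi)$ is nonincreasing, $W(t,x+s)\ge e^{as/\eta}W(t,x)$ for small $s>0$. Hence
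$$\partial_xv\le-c/\eta\qquad\text{a.e. on }\{q<W\},\tag{4.4}$$
with $c=a\min_{[q_{\min},\bar q]}g>0$.

For a convex $\alpha\in C^2$, the function $\psi(s)=s\alpha'(s)-\alpha(s)$ is nondecreasing for $s\ge0$. Let $\Psi'=\psi V'$. Since $v$ is Lipschitz in $x$, we have $\partial_t\alpha(q)+\partial_x(\alpha(q)v)=-\psi(q)\partial_xv$. That is,
$$\partial_t\alpha(q)+\partial_x\big(\alpha(q)V(W)+\Psi(W)\big)=\big(\psi(W)-\psi(q)\big)\partial_xv\le0.\tag{4.5}$$
Take $\alpha(s)=s^2$, test with a cutoff in $x$, and use (4.4). This gives
$$\|W-q\|_{L^1((0,T)\times(-R,R))}\le C_R\,\eta.$$

The entropy flux of $\alpha$ for (1.1) is $\alpha V+\Psi$. Its value at $q$ differs from the flux in (4.5) by at most $C\|\alpha'\|_\infty(W-q)$. Approximating $|s-k|$ by smooth entropies, we obtain for all $k$
$$\partial_t|q-k|+\partial_x\big[\operatorname{sgn}(q-k)(f(q)-f(k))\big]\le\partial_xH_k,\qquad|H_k|\le H:=C(W-q).$$
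Under such an inequality, and with equal initial data, the estimate of Bouchut and Perthame [5, Theorem 2.1] states that
$$\|q(t)-q_*(t)\|_{L^1(-R,R)}\le C\big(\Delta\,|q_0|_{TV}+\Delta^{-1}\|H\|_{L^1((0,T)\times(-R',R'))}\big)$$
for $\Delta\in(0,1]$, with $R'=R'(R,T,f)$. Choose $\Delta=\sqrt\eta$. ∎

## 5. The constant kernel: phantom jams and failure of the formal limit

**Assumption 5.1 (Constant kernel and the edge of a jam).** We assume $\gamma=\mathbf 1_{[0,1)}$ and $V'<0$. The datum is regular, with $q_0=\bar q$ for $x>0$ and $q_0\le q_l<\bar q$ for $x<0$.

This includes the example $V(s)=1-s$, $q_0=\frac12+\frac12\mathbf 1_{x>0}$ simulated in [7].

In the proofs we take $\eta=1$ and use the frame moving with speed $V(\bar q)$, so that $V(\bar q)=0$. Then $v\ge0$, and $v$ is bounded above and below by positive multiples of $\bar q-W$. The mass that passes the point $x$,
$$F(x)=\int_0^Tqv(t,x)\,dt,$$
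satisfies $F'=q_0-q(T)$. So $F$ is Lipschitz with constant $\bar q$.

**Lemma 5.2 (The jam persists).** *For every $p\in[1,\infty]$, every weak solution equals $\bar q$ for $x>0$ in the moving frame.*

*Proof.* The function $\rho=\bar q-q\ge0$ satisfies $\partial_t\rho=\partial_x(qv)$. Since $W\ge\int_x^{x+1}q$, we have $0\le qv\le C\int_x^{x+1}\rho$. Test with $e^{-x}$ times nondecreasing approximations of $\mathbf 1_{x>0}$. This gives
$$\int_0^\infty\rho(t)e^{-x}\,dx\le C\int_0^t\!\!\int_0^\infty\rho(s)e^{-x}\,dx\,ds,$$
and Gronwall's lemma applies. ∎

**Theorem 5.3 (The limit $p\to\infty$ is a rigid translation).** *Let Assumption 5.1 hold, fix $\eta>0$, and let $q_p$ be the regular solutions. As $p\to\infty$:*

1. *$W_{p,\eta}[q_p]\to\bar q$ in $L^1_{\rm loc}([0,T]\times\mathbb R)$.*
2. *$q_p(t)\rightharpoonup q_0(\cdot-V(\bar q)t)$ weakly-star for every $t$. If $q_0=q_l$ for $x<0$, the convergence holds in $C([0,T];L^1_{\rm loc})$.*
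3. *The density is at most $q_l+o(1)$, locally uniformly on the part of $\{x<V(\bar q)t\}$ off the lines $x=V(\bar q)t-k\eta$, $k\ge1$. On each of these lines a spike of full height forms: for every $\delta>0$,*
$$\operatorname{ess\,sup}\{q_p(t,x):\ |x-V(\bar q)t+k\eta|<\delta\}\to\bar q\quad\text{in }L^1(0,T).$$

*Proof.* Along characteristics,
$$\frac{\dot q}q=\frac{g(W)}{pW^p}\big(q(t,x+1)^p-q(t,x)^p\big).\tag{5.1}$$
Since $q_{\min}\le q_p\le\bar q$, the quantity $F_p(x)$ is comparable to $\int_0^T(\bar q-W(t,x))\,dt$, uniformly in $p$. If the characteristic from $y$ reaches $x$ by time $T$, conservation of mass gives
$$0\le x-y\le F_p(x)/q_{\min}.\tag{5.2}$$

We prove the following two statements by induction on $k\ge1$.

- **(a$_k$)** $F_p\to0$ uniformly on $[-k,\infty)$.
- **(b$_k$)** For every $\delta\in(0,\frac12)$, $q_p\le q_l+o(1)$ uniformly on $[0,T]\times[-k+\delta,-k+1-\delta]$.

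*The case $k=1$.* By Lemma 5.2, $F_p=0$ on $[0,\infty)$, and $W^p\ge(1+x)\bar q^{\,p}$ on $(-1,0)$. So $W\to\bar q$ there, and the Lipschitz bound on $F_p$ gives (a$_1$).

By (5.2), for large $p$, a characteristic ending in $[-1+\delta,-\delta]$ stays in $[-1+\delta/2,-\delta]$. There (5.1) gives $\dot q/q\le2\bar g/(p\delta)$. This proves (b$_1$).

*Proof of (a$_{k+1}$).* Fix $\delta\in(0,\frac12)$, and put $x_\delta=-k-\delta$ and $\theta=(q_l+\bar q)/2$. By (a$_k$), $F_p(x_\delta)\le\bar q\delta+o(1)$.

Let $x\in[-k-1+\delta,x_\delta]$. The window $[x,x+1]$ contains $[-k-\delta,-k+\delta]$. On the remaining part of the window $[x_\delta,x_\delta+1]$, (b$_k$) gives $q_p\le\theta$ for large $p$. Hence
$$W(t,x_\delta)^p\le W(t,x)^p+\theta^p.$$
It follows that $\max\{W(t,x),\theta\}\ge2^{-1/p}W(t,x_\delta)$, and so
$$\bar q-W(t,x)\le\frac{\bar q}{\bar q-\theta}\Big(\bar q-W(t,x_\delta)+\frac{\bar q}p\Big).$$
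Integrating in time gives $F_p(x)\le C\delta+o(1)$, with $C$ independent of $\delta$. By Lipschitz continuity, such a bound holds on all of $[-k-1,-k]$. Since $\delta$ is arbitrary, (a$_{k+1}$) follows.

*Proof of (b$_{k+1}$).* By (a$_{k+1}$) and (5.2), for large $p$, a characteristic ending in $[-k-1+\delta,-k-\delta]$ stays in $[-k-1+\delta/2,-k-\delta]$. Fix $\varepsilon>0$. By (b$_k$), $q_p(t,x+1)\le q_l+\varepsilon$ along almost every such characteristic when $p$ is large. The density on it starts at a value at most $q_l$, and by (5.1) it cannot rise above $q_l+\varepsilon$. This completes the induction.

*Conclusion.* The statements (a$_k$) give assertion 1. Thus $v\to0$ in $L^1_{\rm loc}$, and the equation gives the weak convergence in assertion 2. For the Riemann datum we have $q_p\ge q_l$, so the statements (b$_k$) give strong convergence.

Finally, $W(\cdot,-k-\frac12)\to\bar q$ in $L^1(0,T)$. By (b$_k$) and (b$_{k+1}$), the density in the corresponding window is at most $q_l+o(1)$ outside $(-k-\delta,-k+\delta)$. This proves assertion 3. ∎

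Each spike slows the drivers within one look-ahead distance behind it, and they create the next spike. In the limit the spikes carry no mass, yet the slowdown reaches the whole road at once. The next theorem shows that (1.2) cannot describe this.

**Theorem 5.4 (Nonexistence for the supremum model).** *Under Assumption 5.1, equation (1.2) has no weak solution with values in $[0,\bar q]$, for any $T>0$ and $\eta>0$.*

*Proof.* Suppose that $q$ is such a solution. By Lemma 5.2, $W=\bar q$ for $x>-1$. So $v=0$, $q=q_0$ and $F=0$ there.

Let $x\in(-2,-1)$. Then $F(x)\le\bar q\,|x+1|$. Since $v\ge0$ and no mass passes $-1$, we also have $\int_x^{-1}q(t)\ge q_{\min}|x+1|$. Moreover,
$$\hat W(t,x):=\max\{W(t,x),q_l\}=\max\Big\{q_l,\ \operatorname*{ess\,sup}_{(x,-1)}q(t,\cdot)\Big\}$$
is nonincreasing in $x$. Thus $\hat v=V(\hat W)$ is nondecreasing in $x$, and $0\le\hat v\le v$. Consequently,
$$q_{\min}|x+1|\int_0^T\hat v(t,x)\,dt\le\int_x^{-1}F\le\bar q\,|x+1|^2.$$

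So the nonnegative, nondecreasing function $x\mapsto\int_0^T\hat v\,dt$ tends to $0$ as $x\uparrow-1$, and it must vanish on $(-2,-1)$. Since $q_l<\bar q$, this means that $W=\bar q$ and $v=0$ a.e. for $x>-2$. Then $q=q_0$ for $x>-2$, which forces $W\le q_l$ on $(-2,-1)$. This is a contradiction. ∎

**Remark 5.5 (Phantom shocks and the singular limit).** For $\eta=\frac12$, Theorem 5.3 places the spikes at $-0.5,-1,-1.5,\dots$ The simulations in [7] find them near $-0.4,-0.9,-1.4$ for finite $p$.

The limit in Theorem 5.3 does not depend on $\eta$. For a Riemann datum its jump moves with speed $V(\bar q)$, which is not the Rankine–Hugoniot speed because $q_l>0$. So $\lim_{\eta\to0}\lim_{p\to\infty}q_{p,\eta}$ is not even a weak solution of (1.1), in contrast with Theorems 3.10 and 4.4.

## 6. Conclusion and open problems

For the exponential kernel, the supremum model is a well-posed endpoint of the $p$-norm models, for all bounded nonnegative data. For Lipschitz semiconvex kernels it describes all limit points, provided the datum is regular and one-sided Lipschitz. For the constant kernel, spikes that are invisible in $L^1$ can control the limit, and the supremum model can fail to have solutions.

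The following questions remain open.

- Are the solutions in Theorem 4.3 unique? The sign in (3.8) relies on the exponential kernel.
- Does Theorem 4.3 extend to data with downward jumps or with vacuum?
- Which admissibility condition is correct for nonconcave fluxes, where decreasing shocks must be allowed?
- For the constant kernel, what is the limit for continuous data, and is there a closed equation that keeps track of the invisible spikes?
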